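\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{algo}{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the convergence of thresholding\\
for multi-phase mean-curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laux and Otto proved that the multi-phase thresholding scheme converges to a
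$BV$ solution of mean curvature flow, provided no interfacial energy is lost in
the limit. We give a short, self-contained proof of this theorem. We monitor
the minimum that is computed in the thresholding step and bound it by the value
of a displaced copy of an earlier partition. One Taylor expansion of this
pointwise inequality produces a square-integrable, normal mean curvature and
shows that it transports the surface measure. One blow-up then identifies the
velocity. The proof needs no mesoscopic time scale, no excess estimate and no
variational interpolation. It also shows that the triangle inequality for the
surface tensions need not be strict.
\end{abstract}

\section{Introduction}

\subsection{Context}
The thresholding scheme of Merriman, Bence and Osher \cite{MBO} moves a
partition by alternating a Gaussian convolution with a pointwise choice of
phase. For two phases it obeys a comparison principle, from which Evans
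\cite{Ev} and Barles and Georgelin \cite{BG} deduced convergence to mean
curvature flow. For more phases this principle fails. Esedo\u{g}lu and Otto
\cite{EO} found a variational structure that replaces it, and used it to extend
the scheme to surface tensions depending on the pair of phases.

\medskip

Laux and Otto \cite{LO1} proved that this extension converges to a
distributional solution if the time-integrated energies converge. Both the
notion of solution and the hypothesis go back to the analysis by Luckhaus and
Sturzenhecker \cite{LS} of the implicit scheme of \cite{ATW,LS}. The proof in
\cite{LO1} passes to the limit in the Euler--Lagrange equation, which contains
the product of a discrete velocity and a discrete normal, both only weakly
convergent. This product is handled by a mesoscopic time scale, one-dimensional
estimates in terms of the excess, and a covering argument. Softer arguments,
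based on De Giorgi's variational interpolation, were found later. They lead to
other notions of solution: Brakke's inequality in \cite{LO2}, and De Giorgi's
inequality in \cite{LO3} for two phases and in the work of Laux and Lelmi
\cite{LL} for networks. --- Here we prove the original theorem of \cite{LO1},
using only standard facts about measures and $BV$ functions.

\medskip

Two earlier lines of work are close to our argument. First, Mugnai and R\"oger
\cite[Proposition~3.3]{MR} observed that a velocity which transports a surface
measure, up to an error that is a measure, is tangent to it in space-time.
Stuvard and Tonegawa \cite{ST} used this to pass from Brakke flows to $BV$
flows, and Tashiro \cite{Ta} formulated a general criterion.
Lemma~\ref{lem:tangent} is a version of this observation. Second, De Gennaro and
Stuvard \cite{DS} recently proved an unconditional convergence result for the
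two-phase scheme of \cite{ATW,LS} in dimensions up to seven. They compare each
iterate with a transported copy of its predecessor, optimize over the vector
field to obtain Brakke's inequality, and conclude with Tashiro's criterion. Our
proof has the same overall plan. In their setting the comparison rests on a
curvature estimate and a calibration. --- Our contribution is to show that for
thresholding, with any number of phases, it is a pointwise consequence of the
algorithm, provided one monitors the right density.

\medskip

That density couples two consecutive steps. Its integral is the analogue of the
Lyapunov function of synchronous threshold networks \cite{GFP}. The remaining
tools are also adapted from the literature. The energy-dissipation estimate is
from \cite{EO}. Measures on pairs of points, and the bound on their tails, are
from \cite{LO3}. The lower bound for these measures follows the idea of Baldo
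\cite{Ba}. Compactness is obtained by the device of Modica and Mortola
\cite{MM}, applied in space-time as by Bronsard and Kohn \cite{BK}.

\subsection{Informal summary of the proof}
Step $n+1$ of the scheme selects, at each point, the smallest component of a
smooth vector-valued function $\phi^n$. We use
$m^n=h^{-1/2}\min_i\phi^n_i$ as the energy density, and write it as the
marginal of a density $\rho^n$ on pairs of points. In Section~\ref{sec:comp} we
prove compactness and identify the limit of $\rho^n$. This is the only place
where the convergence of the energies is used directly.

\medskip

Section~\ref{sec:curv} is the heart of the proof. Given a vector field $\xi$,
we bound the minimum $m^{n+1}$ at the point $y+h\xi(y)$ by inserting the phase
that occupied $y$ at step $n$. The bound is an integral of $\rho^n$ against an
explicit smooth weight, so no derivative ever falls on a partition. Expanding
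the weight gives an inequality for the limiting surface measure $\mu$. Varying
$\xi$ in it yields the mean curvature vector $H$. Taking $\xi=0$ then shows
that $\partial_t\mu+\nabla\cdot(\frac12H\mu)$ is a measure.

\medskip

In Section~\ref{sec:conv} we infer that $(1,\frac12H)$ is tangent to the
space-time boundary of each phase, which is the law of motion. In particular,
the product of velocity and normal never has to be considered.

\subsection{Notation}
Let $\T=\R^d/\Lambda\mathbb{Z}^d$ and $Q=(0,T)\times\T$ with $T<\infty$.
Integrals in $x$ and $y$ are over $\T$, and integrals in $z$ are over $\R^d$.
We write $\nabla$ for the spatial gradient and $D=(\partial_t,\nabla)$. Let
$G_h(z)=(2\pi h)^{-d/2}e^{-|z|^2/2h}$, $G=G_1$ and $c_0=1/\sqrt{2\pi}$.
Throughout,
\[
 \eps:=\sqrt h .
\]
For a unit vector $\nu$, the one-dimensional Gaussian moments give
\begin{equation}\label{moments}
 \int |z\cdot\nu|\,G\,dz=2c_0,\qquad
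 \int z\otimes z\,|z\cdot\nu|\,G\,dz=2c_0(\Id+\nu\otimes\nu).
\end{equation}

A \emph{partition} is a measurable map $\chi$ with values in the standard basis
$\{e_1,\dots,e_P\}$ of $\R^P$. The surface tensions form a symmetric
$P\times P$ matrix $\sigma$ with $\sigma_{ii}=0$ and
$\sigma_{ij}\ge\sigma_{\min}>0$ for $i\ne j$. We assume the triangle inequality
and conditional negative definiteness: for some $\underline\sigma>0$,
\begin{equation}\label{sigma}
 \sigma_{ij}\le\sigma_{ik}+\sigma_{kj},\qquad\quad
 a\cdot\sigma a\le-\underline\sigma|a|^2\quad\text{if }\textstyle\sum_ia_i=0 .
\end{equation}
In terms of the maximum norm on $\R^P$, the triangle inequality says that
\begin{equation}\label{max}
 e_i\cdot\sigma e_j=\sigma_{ij}=|\sigma e_i-\sigma e_j|_\infty .
\end{equation}

\begin{algo}\label{algo}
Given the partition $\chi^n$ of $\T$, define $\chi^{n+1}$ as follows.
\begin{enumerate}
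\item Convolution: set $u^n:=G_h*\chi^n$ and $\phi^n:=\sigma u^n$.
\item Thresholding: set $\chi^{n+1}(x):=e_i$, where $i$ minimizes
$\phi_i^n(x)$.
\end{enumerate}
Ties may be broken in any measurable way.
\end{algo}

The two densities mentioned above are
\begin{equation}\label{rho}
 \rho^n(x,z):=\frac1\eps\,G(z)\,\chi^{n+1}(x)\cdot\sigma\chi^n(x+\eps z)\ge0,
 \qquad
 m^n:=\int\rho^n\,dz=\frac1\eps\min_i\phi_i^n .
\end{equation}
A superscript $h$ denotes piecewise constant interpolation in time, so that
$\chi^h(t)=\chi^n$ for $t\in[nh,(n+1)h)$, and likewise for all other
quantities. The approximate energy is
\[
 E_h(\chi):=\frac1\eps\int\chi\cdot\sigma\,G_h*\chi\,dx .
\]

For a $BV$ partition $\chi$ of either $\T$ or $Q$, we write
$\nabla\chi_i=\nu_i|\nabla\chi_i|$ and
\[
 \omega_{ij}:=\tfrac12\big(|\nabla\chi_i|+|\nabla\chi_j|
 -|\nabla(\chi_i+\chi_j)|\big),\qquad
 \mu:=c_0\sum_{i,j}\sigma_{ij}\,\omega_{ij}.
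\]
Up to null sets, the reduced boundary of a phase is the disjoint union of its
interfaces with the other phases, and on an interface the two normals are
opposite \cite[Section~4.4]{AFP}. Hence the measures $\omega_{ij}$, $i<j$, are
non-negative and mutually singular, $|\nabla\chi_i|=\sum_{j\ne i}\omega_{ij}$,
and $\nu_j=-\nu_i$ holds $\omega_{ij}$-a.e. In particular $|\nabla\chi_i|$ is
bounded by a multiple of $\mu$. We define $\nu$ by $\nu:=\nu_i$
$\omega_{ij}$-a.e.\ for $i<j$. Then for all $z\in\R^d$
\begin{equation}\label{jump}
 (z\cdot\nabla)\,\sigma\chi
 =\sum_{i<j}(\sigma e_i-\sigma e_j)\,(z\cdot\nu)\,\omega_{ij}.
\end{equation}
On $\T$, the interfacial energy is $E(\chi):=\mu(\T)$. On $Q$, each of these
measures is the time integral of the corresponding measures of the slices
$\chi(t)$; thus $\mu((a,b)\times\T)=\int_a^bE(\chi(t))\,dt$.

Constants in $\lesssim$ depend only on $d$, $P$ and $\sigma$. Constants in
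$O(\cdot)$ may also depend on the initial energy and on the test functions.

\subsection{Main result}
We use the notion of solution of \cite{LO1}.

\begin{defn}[Motion by mean curvature]\label{def}
A partition $\chi$ of $Q$ with $\sup_tE(\chi(t))<\infty$ \emph{moves by mean
curvature with initial data $\chi^0$} if there are functions
$V_i\in L^2(Q,|\nabla\chi_i|)$ such that
\begin{equation}\label{law}
 \sum_{i,j}\sigma_{ij}\int_Q\big(\nabla\cdot\xi-\nu_i\cdot\nabla\xi\,\nu_i
 -2\,\xi\cdot\nu_i\,V_i\big)\,d\omega_{ij}=0
\end{equation}
for all $\xi\in C_c^\infty(Q;\R^d)$, and
\begin{equation}\label{vel}
 \int_Q\partial_t\zeta\,\chi_i\,dx\,dt+\int\zeta(0)\,\chi_i^0\,dx
 =-\int_Q\zeta\,V_i\,d|\nabla\chi_i|
\end{equation}
for all $i$ and all $\zeta\in C^\infty(\overline Q)$ with $\zeta(T)=0$.
\end{defn}

\begin{thm}\label{thm}
Assume \eqref{sigma}, and let $\chi^0$ be a $BV$ partition of $\T$ with energy
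$E_0:=E(\chi^0)$. Every sequence $h\downarrow0$ has a subsequence along which
the output $\chi^h$ of Algorithm~\ref{algo} converges, in $L^1(Q)$ and almost
everywhere, to a partition $\chi$ with $E(\chi(t))\le E_0$ for all $t$. If
along this subsequence
\begin{equation}\label{conv}
 \int_0^TE_h(\chi^h)\,dt\to\int_0^TE(\chi)\,dt ,
\end{equation}
then $\chi$ moves by mean curvature with initial data $\chi^0$.
\end{thm}

This is the main theorem of \cite{LO1}, except that there the triangle
inequality is required to be strict.

\section{Compactness}\label{sec:comp}
Here we construct the limit $\chi$ and compute the limit of $\rho^h$.

\subsection{Results}

\begin{prop}[Compactness]\label{prop:comp}
Every sequence $h\downarrow0$ has a subsequence along which $\chi^h$ converges,
in $L^1(Q)$ and almost everywhere, to a partition $\chi\in BV(Q)$.
\end{prop}

From now on $h$ runs through this subsequence, and $\mu$, $\nu$ and
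$\omega_{ij}$ refer to $\chi$.

\begin{prop}[Limit of the pair density]\label{prop:rho}
We have $E(\chi(t))\le E_0$ for a.e.\ $t$. If \eqref{conv} holds, then
\begin{equation}\label{rholimit}
 \int_Q\int F\,\rho^h\,dz\,dx\,dt\to
 \frac1{2c_0}\int_Q\int F\,|z\cdot\nu|\,G(z)\,dz\,d\mu
\end{equation}
for every $F\in C(\overline Q\times\R^d)$ of polynomial growth in $z$. In
particular, $m^h\,dx\,dt\rightharpoonup\mu$ as measures on $\overline Q$.
\end{prop}

Both propositions rest on the following bounds.

\begin{lem}[Energy-dissipation estimate]\label{lem:energy}
For all $n\ge0$,
\begin{gather}
 \int m^n\,dx\le E_h(\chi^n)\le E_0,\qquad
 \sum_{k\ge0}\int|u^{k+1}-u^k|^2\,dx\lesssim\eps E_0,\label{energy}\\
 \iint e^{3|z|^2/8}\rho^n\,dz\,dx\lesssim E_0.\label{tail}
\end{gather}
\end{lem}

The characteristic functions need not be bounded in $BV$, but a nonlinear
function of $u^n$ is. Let $\Psi(s):=3s^2-2s^3$ and $w_i^n:=\Psi(u_i^n)$.

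\begin{lem}[$BV$ bounds]\label{lem:bv}
For all $n\ge0$ and all $\zeta\in C(\overline Q)$,
\begin{gather}
 \int|w^n-\chi^n|\,dx\lesssim\eps E_0,\qquad
 \int|\nabla w^n|\,dx\lesssim E_0,\label{space}\\
 \int_Q|\zeta|\,\frac{|w^h(t+h)-w^h(t)|}{h}\,dx\,dt
 \lesssim\Big(E_0\int_Q\zeta^2m^h\,dx\,dt\Big)^{1/2}
 +\eps E_0\|\zeta\|_\infty.\label{time}
\end{gather}
\end{lem}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
By \eqref{energy}, \eqref{space} and \eqref{time} with $\zeta=1$, the functions
$w^h$ are bounded in $BV(Q)$. A subsequence therefore converges in $L^1(Q)$ to
some $\chi\in BV(Q)$. By \eqref{space}, $\chi^h$ has the same limit. Along a
further subsequence $\chi^h\to\chi$ almost everywhere, so $\chi$ is a
partition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rho}]
By \eqref{tail}, every subsequence of $\rho^h$ has a further subsequence that
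converges to a finite measure $\rho$ on $\overline Q\times\R^d$, tested against
continuous functions of polynomial growth. Let $\bar\rho$ be the measure
$\frac1{2c_0}|z\cdot\nu|\,G(z)\,dz\,d\mu$. By \eqref{moments}, its marginal on
$Q$ is $\mu$.

\step{Step 1: $\rho\ge\bar\rho$.}
Fix $k$, and set $f^h:=(\sigma\chi^h)_k$ and $f:=(\sigma\chi)_k$. By
\eqref{max}, for $F\in C_c^\infty(Q\times\R^d)$,
\[
 \Big|\int_Q\int F\,G\,\frac{f^h(t,x+\eps z)-f^h(t+h,x)}{\eps}\,dz\,dx\,dt\Big|
 \le\int_Q\int|F|\,\rho^h\,dz\,dx\,dt .
\]
Move the difference quotient onto $F$. Since $h/\eps\to0$,
\[
 \frac{F(t,x-\eps z,z)-F(t-h,x,z)}{\eps}\to-z\cdot\nabla F
 \quad\text{uniformly},
\]
and $f^h\to f$ in $L^1(Q)$. Hence $\rho$ dominates the total variation of the
measure $G(z)\,(z\cdot\nabla f)\,dz$. By \eqref{jump} this means
\[
 \rho\ge|z\cdot\nu|\,G(z)\,dz\,
 \sum_{i<j}|\sigma_{ki}-\sigma_{kj}|\,\omega_{ij}.
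\]
The $\omega_{ij}$ are carried by disjoint sets. On the set carrying
$\omega_{ij}$ we choose $k=i$, and obtain $\rho\ge\bar\rho$.

\step{Step 2: Comparison of masses.}
For $0\le a<b\le T$, Step 1 and \eqref{energy} give
\[
 \int_a^bE(\chi)\,dt\le\rho\big((a,b)\times\T\times\R^d\big)\le(b-a)E_0,
\]
which is the first claim. If \eqref{conv} holds, then by \eqref{energy} the
total mass of $\rho$ is at most $\lim\int_0^TE_h(\chi^h)\,dt=\mu(Q)$. This is
the total mass of $\bar\rho$, so $\rho=\bar\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
\step{Step 1: Initial energy.}
Apply \eqref{jump} to $\chi^0$, with measures $\omega_{ij}^0$ and normal
$\nu^0$. Mollification, the fundamental theorem of calculus and \eqref{max}
give
\[
 \frac1\eps\int\chi^0(x)\cdot\sigma\chi^0(x+\eps z)\,dx
 =\frac1\eps\int|\sigma\chi^0(x+\eps z)-\sigma\chi^0(x)|_\infty\,dx
 \le\sum_{i<j}\sigma_{ij}\int|z\cdot\nu^0|\,d\omega^0_{ij}.
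\]
Integrating against $G$ and using \eqref{moments}, we find
$E_h(\chi^0)\le E_0$.

\step{Step 2: Dissipation.}
Let $\delta:=\chi^{n+1}-\chi^n$. Thresholding ensures $\delta\cdot\phi^n\le0$,
and hence $\int m^n\,dx\le E_h(\chi^n)$. Since $G_h=G_{h/2}*G_{h/2}$ and
$\sum_i\delta_i=0$, it follows from \eqref{sigma} that
\begin{align*}
 E_h(\chi^{n+1})-E_h(\chi^n)
 &=\frac2\eps\int\delta\cdot\phi^n\,dx
 +\frac1\eps\int(G_{h/2}*\delta)\cdot\sigma(G_{h/2}*\delta)\,dx\\
 &\le-\frac{\underline\sigma}\eps\int|G_{h/2}*\delta|^2\,dx
 \le-\frac{\underline\sigma}\eps\int|u^{n+1}-u^n|^2\,dx .
\end{align*}
Summation over $n$ proves \eqref{energy}.

\step{Step 3: Tails.}
By the triangle inequality,
\[
 \chi^{n+1}(x)\cdot\sigma\chi^n(x+2\eps z)
 \le\chi^{n+1}(x)\cdot\sigma\chi^n(x+\eps z)
 +\chi^n(x+\eps z)\cdot\sigma\chi^n(x+2\eps z).
\]
Multiply by $G(z)/\eps$ and integrate. The right-hand side becomes
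$\int m^n\,dx+E_h(\chi^n)\le2E_0$. Since $G(z/2)=e^{3|z|^2/8}G(z)$, the
left-hand side becomes $2^{-d}$ times the integral in \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bv}]
The vector $u^n(x)$ has non-negative entries with sum one. Hence for all $i,k$
\[
 |u_i^n-(e_k)_i|\le1-u_k^n\le\phi_k^n/\sigma_{\min}.
\]
Choosing first $e_k=\chi^n(x)$ and then $e_k=\chi^{n+1}(x)$, we obtain
\begin{equation}\label{well}
 \int|u^n-\chi^n|\,dx\lesssim\eps E_0,\qquad
 u_i^n(1-u_i^n)\lesssim\eps\,m^n .
\end{equation}
Since $\int zG\,dz=0$, we also have
\[
 |\nabla u^n(x)|
 =\frac1\eps\Big|\int\big(\chi^n(x+\eps z)-\chi^{n+1}(x)\big)\otimes z\,G\,dz\Big|
 \lesssim\int|z|\,\rho^n(x,z)\,dz .
\]
As $\Psi$ is Lipschitz on $[0,1]$ and fixes $0$ and $1$, these bounds and
\eqref{tail} prove \eqref{space}.

Next, $\Psi'(s)=6s(1-s)\le6\sqrt{s(1-s)}$ and $|\Psi''|\le6$ on $[0,1]$.
Taylor's formula and \eqref{well} thus give
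\[
 |w^{n+1}-w^n|\lesssim\sqrt{\eps\,m^n}\,|u^{n+1}-u^n|+|u^{n+1}-u^n|^2 .
\]
By \eqref{energy}, $\int_Q|u^h(t+h)-u^h(t)|^2\,dx\,dt\lesssim\eps^3E_0$. Now
\eqref{time} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Energy Density and Curvature}\label{sec:curv}
For the rest of the paper we assume \eqref{conv}, and we write
$\Pi:=\Id-\nu\otimes\nu$.

\subsection{Results}
The following inequality contains all we need to know about the dynamics.

\begin{prop}[Comparison inequality]\label{prop:main}
For all $\xi\in C_c^\infty(Q;\R^d)$ and all non-negative
$\zeta\in C_c^\infty(Q)$,
\begin{equation}\label{main}
 0\le\int_Q\Big(\partial_t\zeta
 +\Pi:\big(\nabla(\zeta\xi)-\tfrac12\nabla^2\zeta\big)
 +\tfrac12\,\zeta\,(\xi\cdot\nu)^2\Big)\,d\mu .
\end{equation}
\end{prop}

Two special choices of test functions give the next statement.

\begin{cor}[Mean curvature]\label{cor}
There is a vector field $H\in L^2(\mu;\R^d)$, parallel to $\nu$, such that
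\begin{equation}\label{H}
 \int_Q\Pi:\nabla\xi\,d\mu=-\int_QH\cdot\xi\,d\mu
 \qquad\text{for all }\xi\in C_c^\infty(Q;\R^d).
\end{equation}
Moreover, $\partial_t\mu+\nabla\cdot(\frac12H\mu)$ is a Radon measure on $Q$.
\end{cor}

\begin{rem}
Inserting \eqref{H} into \eqref{main} and letting $\xi\to H$ in $L^2(\mu)$
gives
\[
 0\le\int_Q\big(\partial_t\zeta+\tfrac12H\cdot\nabla\zeta
 -\tfrac12\zeta|H|^2\big)\,d\mu .
\]
This is Brakke's inequality of \cite{LO2}, with the sharp constant, for test
functions supported in $Q$. We do not use it below.
\end{rem}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:main}]
In Steps 1--3 we fix $t\in[nh,(n+1)h)$ and omit it from $\zeta$ and $\xi$. All
error terms are uniform in $t$ for small $h$.

\step{Step 1: The first moment of $\rho^n$.}
The function $m^n$ is Lipschitz. Where $\chi^{n+1}=e_i$, the non-negative
function $\phi_i^n-\eps m^n$ vanishes, and so does its gradient wherever it
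exists. Differentiating the Gaussian in $\phi^n$, we find
\[
 \nabla m^n=\frac1\eps\sum_i\chi_i^{n+1}\nabla\phi_i^n
 =\frac1\eps\int z\,\rho^n\,dz\qquad\text{a.e.}
\]
Hence every smooth vector field $Y=Y(x)$ satisfies
\begin{equation}\label{EL}
 \eps\iint z\cdot Y\,\rho^n\,dz\,dx=-h\int(\nabla\cdot Y)\,m^n\,dx .
\end{equation}

\step{Step 2: Comparison.}
Since $\eps\,m^{n+1}$ is the smallest component of $\phi^{n+1}$, for every $y$
we have
\begin{align*}
 m^{n+1}\big(y+h\xi(y)\big)
 &\le\frac1\eps\,\chi^n(y)\cdot\phi^{n+1}\big(y+h\xi(y)\big)\\
 &=\frac1\eps\int G\big(z+\eps\xi(y)\big)\,
 \chi^n(y)\cdot\sigma\chi^{n+1}(y-\eps z)\,dz\\
 &=\int e^{-\eps z\cdot\xi(y)-\frac h2|\xi(y)|^2}\rho^n(y-\eps z,z)\,dz .
\end{align*}
Multiply by $\zeta(y)\ge0$, integrate in $y$, and substitute $y=x+\eps z$ on
the right. This gives
\begin{equation}\label{compare}
 \int\zeta(y)\,m^{n+1}\big(y+h\xi(y)\big)\,dy\le\iint W\rho^n\,dz\,dx,
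\end{equation}
where $W(x,z)$ is the value of $\zeta\,e^{-\eps z\cdot\xi-\frac h2|\xi|^2}$ at
the point $x+\eps z$.

\step{Step 3: Expansion.}
For small $h$ the map $y\mapsto y+h\xi(y)$ is a diffeomorphism of $\T$, with
Jacobian $1+h\nabla\cdot\xi+O(h^2)$. By a change of variables and
\eqref{energy}, the left-hand side of \eqref{compare} equals
\[
 \int\big(\zeta-h\,\nabla\cdot(\zeta\xi)\big)\,m^{n+1}\,dx+O(h^2).
\]
On the right-hand side, expanding the exponential yields
\[
 W=\Big[\zeta-\eps\,z\cdot(\zeta\xi)
 +\tfrac h2\,\zeta\big((z\cdot\xi)^2-|\xi|^2\big)\Big](x+\eps z)
 +O(\eps^3e^{|z|}).
\]
Set
\[
 A:=\nabla(\zeta\xi)-\tfrac12\nabla^2\zeta,\qquad
 F:=-z\cdot Az+\tfrac12\,\zeta\big((z\cdot\xi)^2-|\xi|^2\big).
\]
Expanding around $x$, we get
\[
 W=\zeta+\eps\,z\cdot(\nabla\zeta-\zeta\xi)+hF+O(\eps^3e^{|z|}).
\]
We treat the term of order $\eps$ by \eqref{EL} and the remainder by
\eqref{tail}. After division by $h$, inequality \eqref{compare} reads
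\begin{align*}
 \int\zeta\,\frac{m^{n+1}-m^n}{h}\,dx
 &\le\int\nabla\cdot(\zeta\xi)\,m^{n+1}\,dx
 +\int\big(\nabla\cdot(\zeta\xi)-\Delta\zeta\big)\,m^n\,dx\\
 &\quad+\iint F\rho^n\,dz\,dx+O(\eps).
\end{align*}

\step{Step 4: Passage to the limit.}
Integrate in $t$, move the time shift in $m^{n+1}=m^h(t+h)$ onto the test
functions, and apply Proposition~\ref{prop:rho}. The left-hand side converges
to $-\int_Q\partial_t\zeta\,d\mu$. The first two terms on the right together
converge to $\int_Q2\tr A\,d\mu$. By \eqref{rholimit} and \eqref{moments}, the
third converges to
\[
 \int_Q\Big(-(\Id+\nu\otimes\nu):A+\tfrac12\,\zeta\,(\xi\cdot\nu)^2\Big)\,d\mu .
\]
Since $2\tr A-(\Id+\nu\otimes\nu):A=\Pi:A$, this proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Given $\xi$, choose $\zeta=\zeta(t)\in C_c^\infty((0,T);[0,1])$ equal to $1$ on
the support of $\xi$, with $\int_0^T(\zeta')_+\,dt=1$. Since
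$E(\chi(t))\le E_0$ a.e., inequality \eqref{main} for $s\xi$ gives
\[
 0\le E_0+s\int_Q\Pi:\nabla\xi\,d\mu+\frac{s^2}2\int_Q(\xi\cdot\nu)^2\,d\mu
 \qquad\text{for all }s\in\R .
\]
Therefore
$|\int_Q\Pi:\nabla\xi\,d\mu|\le\sqrt{2E_0}\,\|\xi\cdot\nu\|_{L^2(\mu)}$. The
first variation is thus a bounded linear functional of
$\xi\cdot\nu\in L^2(\mu)$. The Riesz representation theorem provides
$\kappa\in L^2(\mu)$ such that \eqref{H} holds with $H=\kappa\nu$.

Now take $\xi=0$ in \eqref{main} and apply \eqref{H} to the field
$\nabla\zeta$. We obtain
\[
 \int_Q\big(\partial_t\zeta+\tfrac12H\cdot\nabla\zeta\big)\,d\mu\ge0
 \qquad\text{for all non-negative }\zeta\in C_c^\infty(Q).
\]
So $\partial_t\mu+\nabla\cdot(\frac12H\mu)$ is a non-positive distribution, and
hence a Radon measure.
\end{proof}

\section{Convergence}\label{sec:conv}
It remains to show that $\frac12H$ moves the phases themselves. We need two
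lemmas. The first says that the phases change only where $\mu$ lives, and that
they attain the initial data.

\begin{lem}[Time derivative]\label{lem:dt}
For each $i$ there is $g_i\in L^2(\mu)$ such that
\begin{equation}\label{g}
 \int_Q\partial_t\zeta\,\chi_i\,dx\,dt+\int\zeta(0)\,\chi_i^0\,dx
 =-\int_Q\zeta\,g_i\,d\mu
\end{equation}
for all $\zeta\in C^\infty(\overline Q)$ with $\zeta(T)=0$.
\end{lem}

The second, in the spirit of \cite{MR,ST,Ta}, does not involve the scheme. Here
$\Div$ is the space-time divergence.

\begin{lem}[Tangency]\label{lem:tangent}
Let $\tilde\chi\in BV(Q;\{0,1\})$ and write $D\tilde\chi=N|D\tilde\chi|$.
Suppose that $|D\tilde\chi|\ll\mu$, that $X\in L^1(\mu;\R^{1+d})$, and that
$\Div(X\mu)$ is a Radon measure. Then $X\cdot N=0$ holds
$|D\tilde\chi|$-a.e.
\end{lem}

\subsection{Proof of Theorem \ref{thm}}
Propositions \ref{prop:comp} and \ref{prop:rho} give the first assertion, after
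we redefine $\chi(t):=\chi^0$ on a null set of times. Assume now \eqref{conv}.

By Lemma~\ref{lem:dt} we have $\partial_t\chi_i=g_i\mu$. Since also
$|\nabla\chi_i|\lesssim\mu$, it follows that $|D\chi_i|\ll\mu$. By
Corollary~\ref{cor}, we may apply Lemma~\ref{lem:tangent} to $\chi_i$ and
$X=(1,\frac12H)$. Multiplying its conclusion by $|D\chi_i|$ gives
$\partial_t\chi_i+\frac12H\cdot\nabla\chi_i=0$, that is,
\[
 g_i\,\mu=V_i\,|\nabla\chi_i|\qquad\text{with}\qquad
 V_i:=-\tfrac12H\cdot\nu_i\in L^2(|\nabla\chi_i|).
\]
Thus \eqref{g} turns into \eqref{vel}. Finally, $\omega_{ij}$-a.e.\ we have
$\nu_i=\pm\nu$, and $H$ is parallel to $\nu$. Hence $H=-2V_i\nu_i$ and
$\Pi:\nabla\xi=\nabla\cdot\xi-\nu_i\cdot\nabla\xi\,\nu_i$ there. As
$\mu=c_0\sum_{i,j}\sigma_{ij}\omega_{ij}$, identity \eqref{H} is exactly
\eqref{law}. \qed

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:dt}]
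Since $\zeta(T)=0$, a shift in time gives
\begin{align*}
 \int_Q\zeta\,\frac{w_i^h(t+h)-w_i^h(t)}h\,dx\,dt
 &=\int_h^T\!\!\int\frac{\zeta(t-h)-\zeta(t)}h\,w_i^h\,dx\,dt\\
 &\quad-\frac1h\int_0^h\!\!\int\zeta\,w_i^0\,dx\,dt+O(h).
\end{align*}
By \eqref{space}, $w^h\to\chi$ in $L^1(Q)$ and $w^0\to\chi^0$ in $L^1(\T)$. So
this expression converges to $-L(\zeta)$, where $L(\zeta)$ is the left-hand
side of \eqref{g}. From \eqref{time} and $m^h\,dx\,dt\rightharpoonup\mu$ we
infer $|L(\zeta)|\lesssim\sqrt{E_0}\,\|\zeta\|_{L^2(\mu)}$. The Riesz
representation theorem yields $g_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tangent}]
Write $\lambda:=|D\tilde\chi|=\theta\mu$, and set $Y:=X/\theta$ on
$\{\theta>0\}$. Then $X\mu$ is the sum of $Y\lambda$ and a measure singular to
$\lambda$. We denote space-time points by $p$. For $\lambda$-a.e.\ $p_0$, the
following holds as $r\downarrow0$.
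\begin{enumerate}
\item[(i)] By De Giorgi's structure theorem \cite[Theorem~3.59]{AFP},
$\lambda(B_r(p_0))=O(r^d)$ and
\[
 r^{-d}\int\varphi\Big(\frac{p-p_0}r\Big)\,d\lambda
 \to\int_{N(p_0)^\perp}\varphi\,d\mathcal H^d
 \qquad\text{for all }\varphi\in C_c(\R^{1+d}).
\]
\item[(ii)] By (i) and the Lebesgue--Besicovitch differentiation theorem with
respect to $\lambda$ \cite[Section~2.4]{AFP},
\[
 |X\mu-Y(p_0)\lambda|(B_r(p_0))=o(r^d),\qquad
 |\Div(X\mu)|(B_r(p_0))=O(r^d).
\]
\end{enumerate}
Fix such a point, and let $\psi\in C_c^\infty(B_1)$. By the second part of
(ii),
\[
 r^{-d}\int(D\psi)\Big(\frac{p-p_0}r\Big)\cdot X\,d\mu
 =-r^{1-d}\int\psi\Big(\frac{p-p_0}r\Big)\,d\big(\Div(X\mu)\big)=O(r).
\]
By (i) and the first part of (ii), the left-hand side converges to
$Y(p_0)\cdot\int_{N(p_0)^\perp}D\psi\,d\mathcal H^d$, which must therefore
vanish. Choose $\psi(p)=(p\cdot N(p_0))\,\eta(p)$, where
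$\eta\in C_c^\infty(B_1)$ is non-negative with $\eta(0)>0$. On $N(p_0)^\perp$
we have $D\psi=\eta\,N(p_0)$. Hence $Y(p_0)\cdot N(p_0)=0$, and so
$X(p_0)\cdot N(p_0)=0$.
\end{proof}

\end{document}
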